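# Quantum Tamper Detection with Two Untrusted Nodes: Efficient Codes and Exact Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tamper-detection code guarantees that a decoder either recovers the stored message or rejects. In the split-state model, the codeword is divided among several nodes, and all of them may tamper with their shares. Classical codes cannot detect such tampering, since the nodes can agree in advance on a substitute codeword. Quantum codes that detect it are known for three or more nodes. In this paper, we settle the case of two nodes. We let the decoder test the two shares for consistency, and we bound the trade-off between the probability of acceptance and the error of an accepted output. We construct an efficient two-node code with constant rate and exponentially small error. We then characterize the capacity against stronger adversaries, who communicate classically without limit and share $\mu n$ entangled pairs, where $n$ is the length of the code. The capacity is $1-\mu$ for $\mu<1/2$ and zero otherwise. In particular, two unentangled nodes can store quantum data at a rate approaching one, although neither is honest.

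## I. Introduction

Codes protect stored data by adding redundancy, and the protection usually depends on some of the storage nodes being honest. If every node may misbehave, correction is out of reach. One can still ask for *tamper detection* [4], in which the decoder, called the data collector (DC), may reject but should almost never accept a wrong message.

Even this goal has a basic obstacle. Suppose that a classical codeword is split between two isolated nodes. The nodes can select another codeword beforehand and overwrite their shares with it. The DC then accepts the wrong message. The classical theory therefore settles for *non-malleability* [5], which permits an unrelated output. With two nodes, that weaker guarantee has capacity $1/2$ [6], and efficient constant-rate codes with exponentially small error are known [8].

Quantum codewords can avoid the obstacle, because nodes with little entanglement cannot prepare a highly entangled substitute. Bergamaschi [9] obtained tamper detection when each qubit is attacked separately. Bergamaschi and Boddu [10], the work closest to ours, obtained it for any number $t\ge3$ of shares, against adversaries with bounded entanglement. Fewer shares give the adversary more power, and $t=2$ is the smallest possible number. To our knowledge, even the existence of two-share codes with vanishing error has been open.

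In this paper, we solve this problem. Its setting resembles that of the *game of coding*, introduced by Akbari Nodehi, Cadambe, and Maddah-Ali [1] and extended in [2], [3]. There, a DC compares two real-valued reports, one of which is honest, and the adversary can cause an error only if the reports are accepted. The game reduces to a single curve, the largest error attainable at a given probability of acceptance. This curve is bounded by splitting the adversary's strategy into atoms and majorizing the contribution of each atom by a function that can be averaged. The consistency test, the curve, and the reduction to atoms have analogues here. Our atoms are Kraus operators rather than noise values, and estimating them requires other tools, which we credit where they are used.

### A. Applications and Motivation: Storage without an Honest Node

**Application 1: Tamper-Resilient Memory – The Problem of Two Components.** A device keeps a secret in two isolated components, and both may be attacked. Two-share non-malleable codes for quantum messages exist [11], but they allow the secret to be replaced without notice. Detecting the replacement by the method of [10] needs a third isolated component. ∎

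**Application 2: Outsourced Storage – The Problem of Collusion.** Two storage providers can easily exchange classical messages, whereas entanglement between them is costly. It is then natural to ask how much redundancy a given amount of entanglement forces. Haar-random codes have been analyzed against attack families of bounded size [12], [13]. Such counting does not reach two nodes, since pairs of local unitaries alone have about $2^{n+1}$ real parameters. ∎

### B. Main Contributions of This Paper

1. We construct an efficient two-node code for quantum messages. It has constant rate and exponentially small error against isolated nodes that share a linear amount of entanglement.
2. We determine the capacity against nodes with unlimited classical communication, at every entanglement rate. The codes that achieve it are not explicit.
3. We show that rational nodes who value acceptance keep these codes both live and accurate.

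### C. Organization of The Paper

Section II formulates the problem, first informally and then formally. Section III states the results. Sections IV and V prove the two theorems, and Section VI concludes. Supporting lemmas are proved in the appendices.

### D. Notation

The operator, Hilbert–Schmidt, trace, and diamond norms are $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$, and $\|\cdot\|_\diamond$. The maximally entangled state of Schmidt rank $a$ is $\Phi_a$. The *operator Schmidt rank* of a bipartite operator is the least number of product operators that sum to it. We write CP for completely positive, and $\log$ has base two. The letter $C$ denotes an absolute constant whose value may change between occurrences.

## II. Problem Formulation

### A. Informal Problem Setting

A message is encoded into two shares, and each node receives one. The nodes return modified shares, and the DC either rejects or outputs a message. The encoder and the DC have no common key.

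A first consistency test is to give the nodes the two halves of $\Phi_a$ and to check that this state comes back. The test stops substitution, but a node can leave its half untouched and change the message stored next to it. The message must therefore be tied to the entanglement.

Encoding messages as different maximally entangled states also fails, since one node can turn any such state into any other. The codewords should be mixed enough that the nodes cannot reuse the entanglement they were given. This mixing consumes space, and the amount required determines the capacity.

### B. Formal Problem Setting

Node $i\in\{1,2\}$ holds a system $A_i$ of dimension $d_i$. We set $D=d_1d_2$ and call $n=\log D$ the length. A code with message dimension $M\ge2$ consists of a channel $\mathsf{Enc}$ from $\mathbb C^M$ to $A_1A_2$, and a trace non-increasing CP map $\mathsf{Dec}$ in the other direction. The missing trace is the probability of rejection.

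An attack is a channel $\Lambda$ on $A_1A_2$. We consider three action sets.

- $\mathsf{LO}(r)$: the nodes act locally, using shared randomness and a shared state of local dimension at most $r$.
- $\mathsf{LOCC}(r)$: the nodes share $\Phi_r$, act locally, and exchange any number of classical messages.
- $\mathsf{SR}(r)$: the channel has Kraus operators of operator Schmidt rank at most $r$.

We have $\mathsf{LO}(r)\subseteq\mathsf{LOCC}(r)\subseteq\mathsf{SR}(r)$. The first inclusion follows from teleportation. The second holds because a product Kraus operator contracted with $\Phi_r$ is a sum of $r$ product operators.

Let $\Gamma=\mathsf{Dec}\circ\Lambda\circ\mathsf{Enc}$. For a unit vector $x\in\mathbb C^M$, the probabilities of acceptance and of undetected error are
$$\mathsf{PA}(\Lambda,x)=\operatorname{tr}\Gamma(xx^\dagger),\qquad \mathsf{UE}(\Lambda,x)=\operatorname{tr}\big[(I-xx^\dagger)\Gamma(xx^\dagger)\big].$$
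The error given acceptance is $\mathsf{ERR}=\mathsf{UE}/\mathsf{PA}$, which we set to one if $\mathsf{PA}=0$.

**Definition 1.** A code is *$\delta$-secure* against an action set if, for every unit vector $x$, we have $x^\dagger\,\mathsf{Dec}(\mathsf{Enc}(xx^\dagger))\,x\ge1-\delta$, and $\mathsf{UE}(\Lambda,x)\le\delta$ for every $\Lambda$ in the set. The code is *exact* if $\mathsf{Dec}\circ\mathsf{Enc}=\mathrm{id}$.

Definition 1 implies the simulation-based form of tamper detection, which covers messages entangled with a reference system.

**Lemma 1.** Suppose that $\mathsf{UE}(\Lambda,x)\le\delta$ for all $x$. Then, for some $p\in[0,1]$, the overall channel, including its rejection symbol, is within $24\sqrt\delta$ in diamond norm of the channel that returns its input with probability $p$ and rejects otherwise.

The proof is in Appendix A.

**Definition 2.** For $\mu\ge0$, a rate $R>0$ is *achievable* if, for all large $n$, there are codes of length $n$ with $M\ge2^{Rn}$ that are $\delta_n$-secure against $\mathsf{LOCC}(\lfloor2^{\mu n}\rfloor)$, where $\delta_n\to0$. The shares may have unequal sizes. The capacity $\mathsf{Cap}(\mu)$ is the supremum of achievable rates, or zero if there are none.

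## III. Main Results

For a code and an action set, the analogue of the curve in [1] is
$$\text{Opt. 1:}\qquad c(\alpha)=\sup\{\mathsf{ERR}(\Lambda,x):\ \mathsf{PA}(\Lambda,x)\ge\alpha\},\qquad 0<\alpha\le1 .$$
An exact code is $\delta$-secure if and only if $c(\alpha)\le\delta/\alpha$ for all $\alpha$. Our first result achieves this efficiently with two nodes.

**Theorem 1.** For every $m\ge1$, there is an exact two-node code for $m$-qubit messages that has length $O(m)$ and is $100\cdot2^{-m}$-secure against $\mathsf{LO}(2^m)$. Its encoder and decoder run in time polynomial in $m$.

The proof is in Section IV. Our second result gives the best possible rate.

**Theorem 2.** We have
$$\mathsf{Cap}(\mu)=\begin{cases}1-\mu,&0\le\mu<1/2,\\ 0,&\mu\ge1/2.\end{cases}$$
Every rate below capacity is achieved by exact codes that are $2^{-\Omega(n)}$-secure against $\mathsf{SR}(\lfloor2^{\mu n}\rfloor)$.

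Theorem 2 follows from two finite-length bounds, both proved in Section V.

**Lemma 2 (converse).** If a code is $2^{-10}$-secure against $\mathsf{LOCC}(r)$, then $r<\min(d_1,d_2)$ and $Mr<2^{15}D$.

**Lemma 3 (achievability).** Let $d,M\ge2$ and $1\le r\le G\le d$ be integers with $MG\le d^2$, and let $L=\lceil\log d\rceil+1$. Let $\mathcal F$ be any finite, possibly empty, family of channels on $\mathbb C^d\otimes\mathbb C^d$. There is an exact code with $d_1=d_2=d$ that is $\delta$-secure against $\mathsf{SR}(r)\cup\mathcal F$, where
$$\delta=CL^7\Big(\frac{MG}{d^2}+\frac rG\Big)+C\,\frac{\ln(1+|\mathcal F|)}{d^2}.$$

**Remark 1.** For fixed $\delta\le2^{-10}$ and $\log r\le n/2-O(\log n)$, the lemmas show that the largest message has $n-\log r$ qubits, up to an additive $O(\log n)$. The converse uses only orthogonal messages, so classical messages have the same capacity.

**Remark 2.** Broadbent, Kapshikar, and Rochette [13] conjectured that tamper detection in our sense is possible against every family of at most $2^{2^{\gamma n}}$ channels, for $\gamma<1/2$. Lemma 3 gives this for every $\gamma<1$, at rates approaching one. This part needs only the last step of its proof.

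As in [1], suppose now that the DC commits to a code and that the nodes maximize a utility $Q_{\mathsf{AD}}(\mathsf{ERR},\mathsf{PA})$.

**Corollary 1.** Let $Q_{\mathsf{AD}}$ be continuous on $[0,1]^2$, non-decreasing in its first argument, and strictly increasing in its second, with $Q_{\mathsf{AD}}(1,0)<Q_{\mathsf{AD}}(0,1)$. For the codes of Theorems 1 and 2, every sequence of best responses satisfies $(\mathsf{ERR},\mathsf{PA})\to(0,1)$.

*Proof.* Not tampering earns $Q_{\mathsf{AD}}(0,1)$. Every limit point $(e,\alpha)$ therefore satisfies $Q_{\mathsf{AD}}(e,\alpha)\ge Q_{\mathsf{AD}}(0,1)$, which excludes $\alpha=0$. Security gives $e\alpha=0$, so $e=0$. Strict monotonicity then gives $\alpha=1$. ∎

**Example 1.** Let the nodes share $n/4$ entangled pairs and communicate freely. Every rate below $3/4$ is achievable, and no higher rate is. Suppose that their utility is $\mathsf{PA}\cdot(1+100\,\mathsf{ERR})$. Against an exact $\delta$-secure code, this is at most $\mathsf{PA}+100\delta$, so every best response has $\mathsf{PA}\ge1-100\delta$.

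## IV. Proof of Theorem 1

We use two published results.

*Non-malleable extractors* (defined in [7], with the following parameters from Li [8]). There is a constant $0<\beta\le1/4$ such that, for all large $\ell$ and all $s\le\beta\ell$, some polynomial-time function $\mathsf{Ext}:\{0,1\}^\ell\times\{0,1\}^\ell\to\{0,1\}^s$ has the following property. Let $u,v$ be independent, each with min-entropy at least $3\ell/4$. Let $f,g$ be maps on $\{0,1\}^\ell$, at least one of which has no fixed point. Then
$$\big(\mathsf{Ext}(u,v),\mathsf{Ext}(f(u),g(v))\big)\quad\text{and}\quad\big(\kappa,\mathsf{Ext}(f(u),g(v))\big)\tag{1}$$
are within statistical distance $2^{-\beta\ell}$, where $\kappa$ is uniform and independent.

*Small designs* [15]. On $q$ qubits there is an exact unitary 2-design with fewer than $2^{5q}$ elements, which can be indexed and implemented efficiently. Reducing a key $k\in\{0,1\}^{6q}$ modulo its size gives a unitary $U_k$. For uniform $k$, its law is within statistical distance $2^{-q}$ of the design.

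Set $q=3m$ and $s=18m$, and choose an admissible $\ell=O(m)$ with $\beta\ell\ge25m$.

**Algorithm 1: The two-node code**

*Encoder.*

1. Prepare $\Phi=\Phi_{4^m}$. Let $Q_1$ consist of the message and the first half of $\Phi$, and let $Q_2$ be the second half.
2. Draw $u,v\in\{0,1\}^\ell$ uniformly. Apply $U_k$ to $Q_1$, where $k=\mathsf{Ext}(u,v)$.
3. Give $(u,Q_1)$ to node 1 and $(v,Q_2)$ to node 2.

*Decoder.*

1. Measure the two strings to obtain $u',v'$. Apply $U_{k'}^\dagger$ to $Q_1$, where $k'=\mathsf{Ext}(u',v')$.
2. Measure the projector $\Phi$. Output the message register if the test succeeds, and reject otherwise.

This code is exact and efficient, and its length is $2\ell+5m$. Keying quantum authentication [14] by a non-malleable extractor comes from [11], and testing entanglement across shares comes from [10].

With two nodes, the difficulty is that each node can choose its new string by measuring a state that depends on $k$. We remove this dependence by expanding the attack in a basis. The cost of the expansion is absorbed by the small error of the extractor, as is customary for short leakage in cryptography.

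We compare two experiments. In the *real* one, $(k,k')=(\mathsf{Ext}(u,v),\mathsf{Ext}(u',v'))$. In the *ideal* one, we draw a fresh uniform key $\kappa$. We set $(k,k')=(\kappa,\kappa)$ if $(u',v')=(u,v)$, and $(k,k')=(\kappa,\mathsf{Ext}(u',v'))$ otherwise.

**Lemma 4.** Let $a,b,h$ be complex functions with $|h|\le1$, $\sum_{u'}|a(u,u')|\le1$ for all $u$, and $\sum_{v'}|b(v,v')|\le1$ for all $v$. The real and ideal values of
$$\mathbb E\sum_{u',v'}a(u,u')\,b(v,v')\,h(k,k')$$
differ by at most $96\cdot2^{-\beta\ell}$.

The proof is in Appendix B.

Now fix a message $x$ and a value of the shared randomness. Let $\zeta$ be the nodes' shared state, on $m$-qubit registers $E_1,E_2$. On input $u$, node 1 applies an instrument $\{\mathcal A_{uu'}\}_{u'}$ from $Q_1E_1$ to $Q_1$. Node 2 similarly applies $\{\mathcal B_{vv'}\}_{v'}$. Define
$$\omega_k=U_k(xx^\dagger\otimes\Phi)U_k^\dagger,\qquad T_k=U_k\big((I-xx^\dagger)\otimes\Phi\big)U_k^\dagger .$$
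Then $\mathsf{UE}$ is the real value of
$$\mathbb E\sum_{u',v'}\operatorname{tr}\big[T_{k'}\,(\mathcal A_{uu'}\otimes\mathcal B_{vv'})(\omega_k\otimes\zeta)\big].\tag{2}$$

**Passing to the ideal experiment.** Expand both instruments in matrix units. A coefficient of the first has the form $a(u,u')=\langle i'|\mathcal A_{uu'}(|i\rangle\langle j|)|j'\rangle$. Channels contract the trace norm, so $\sum_{u'}|a(u,u')|\le1$. The same holds for the second instrument.

The expansion has $(2^{4m}\,2^{3m}\,2^{3m}\,2^{2m})^2=2^{24m}$ terms. In each, $h(k,k')$ is an entry of $\omega_k\otimes\zeta$ times an entry of $T_{k'}$, so $|h|\le1$. By Lemma 4, passing to the ideal experiment changes (2) by at most $96\cdot2^{24m-\beta\ell}\le96\cdot2^{-m}$.

**Terms with $(u',v')\ne(u,v)$.** Here $\kappa$ appears only in the input state. At a cost of $2^{-q}$, we may replace $\mathbb E\,\omega_\kappa$ by the maximally mixed state on $Q_1Q_2$, which is a product state.

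Each output is then a nonnegative combination of pure states of Schmidt rank at most $2^m$. This remains true after applying $U_{k'}^\dagger$ and discarding the message register, since both operations are local. By the Cauchy–Schwarz inequality, such a pure state has squared overlap at most $2^m/4^m$ with $\Phi$. These terms therefore contribute at most $2^{-m}+2^{-q}$.

**Terms with $(u',v')=(u,v)$.** These sum to $\mathbb E\operatorname{tr}[T_\kappa\,\Xi(\omega_\kappa)]$, where
$$\Xi(Z)=\mathbb E_{u,v}(\mathcal A_{uu}\otimes\mathcal B_{vv})(Z\otimes\zeta)$$
is CP, trace non-increasing, and independent of $\kappa$. At a cost of $2^{-q}$, we may take $U_\kappa$ from the exact design.

Expand the Kraus operators of $\Xi$ in Pauli operators on $Q_1$. The twirl removes cross terms and makes the non-identity Pauli operators equally likely. It thus turns $\Xi$ into
$$\mathrm{id}\otimes\Xi_0+\mathcal P\otimes\Xi_1 .$$
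Here $\mathcal P$ applies a uniform non-identity Pauli operator, and $\Xi_0,\Xi_1$ are CP maps on $Q_2$ whose sum is trace non-increasing.

The first summand leaves $x$ unchanged and contributes zero. For the second, $\mathcal P$ is at most twice the completely depolarizing channel in the CP order. After complete depolarization of $Q_1$, the test succeeds with probability $16^{-m}$. These terms therefore contribute at most $2\cdot16^{-m}+2^{-q}$.

Adding the three bounds gives $\mathsf{UE}\le100\cdot2^{-m}$. ∎

## V. Proof of Theorem 2

Lemma 2 gives $\mathsf{Cap}(\mu)\le1-\mu$ for $\mu<1/2$. Since $\min(d_1,d_2)\le\lfloor 2^{n/2}\rfloor$, it also gives $\mathsf{Cap}(\mu)=0$ for $\mu\ge1/2$.

For $\mu<1/2$ and small $\tau>0$, apply Lemma 3 with
$$d=2^{\lfloor n/2\rfloor},\quad r=\lfloor2^{\mu n}\rfloor,\quad G=\lceil2^{(\mu+\tau)n}\rceil,\quad M=\lceil2^{(1-\mu-2\tau)n}\rceil .$$
If $n$ is odd, add one qubit that the decoder ignores. The error is $O(n^72^{-\tau n})$. It remains to prove the two lemmas.

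### A. Proof of Lemma 2

Let $\delta=2^{-10}$. If $r\ge\min(d_1,d_2)$, the nodes can prepare any codeword by teleportation, which gives $\mathsf{UE}\ge1-\delta$. This proves the first claim.

Suppose next that $Mr\ge2^{15}D$. We show that the nodes can extract enough entanglement from one codeword to forge another. The extraction is the random measurement used in state merging [16].

For $x$ in an orthonormal basis, let $\rho_x=\mathsf{Enc}(xx^\dagger)$ and $T_x=\mathsf{Dec}^*(xx^\dagger)$. Then $\sum_xT_x\le I$. Let $P_x$ be the spectral projector of $T_x$ for $[1/2,1]$, and put
$$\sigma_x=\frac{P_x\rho_xP_x}{\operatorname{tr}P_x\rho_x}.$$
Since $\operatorname{tr}P_x\rho_x\ge1-2\delta$, the gentle measurement lemma gives
$$\tfrac12\|\sigma_x-\rho_x\|_1\le\sqrt{2\delta}.\tag{3}$$

The two smallest values of $\operatorname{tr}T_x$ are at most $D/(M-1)$. Since $P_x\le2T_x$, there are two basis vectors $x,y$ for which $\sigma_x$ and $\sigma_y$ have rank at most $g=4D/M$. Note that $g/r\le2^{-13}$.

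Let $a_x$ be the least integer such that the $a_x$ largest eigenvalues of $\operatorname{tr}_{A_2}\sigma_x$ sum to at least $1/2$, and define $a_y$ likewise. Name the vectors so that $a:=a_x\ge a_y$.

**The forged state.** Project the first share of $\sigma_y$ onto its top $a_y$ eigenvectors and normalize, obtaining $\xi$. Its squared fidelity with $\sigma_y$ is at least $1/2$. As $\sigma_y$ is supported on $P_y$, we get $\operatorname{tr}P_y\xi\ge1/2$, and hence
$$\operatorname{tr}T_y\xi\ge1/4.\tag{4}$$
The first share of $\xi$ has rank at most $a$. The nodes can therefore prepare $\xi$ from $\Phi_a$ by teleportation.

**Extracting $\Phi_a$.** Suppose that the nodes hold $\sigma_x$. Order the eigenvalues of its first marginal decreasingly. Node 1 measures the projector onto the eigenvectors of index at least $a$. Their eigenvalues are each at most $1/a$ and sum to more than $1/2$.

Condition on success, and let $\omega$ be the resulting state together with $\Phi_r$. Call the two enlarged systems $B_1,B_2$, and purify $\omega$ by a system $R$ of dimension at most $g$. Then
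$$\operatorname{tr}\omega_{B_2R}^2=\operatorname{tr}\omega_{B_1}^2\le\frac2{ar}.$$

Pad $B_2$ to a dimension $b\ge a$ that is a power of two, and let $S:\mathbb C^b\to\mathbb C^a$ be a coordinate projection. Node 2 performs the measurement with operators $\sqrt{b/a}\,SU$, weighted uniformly over the Clifford group, and announces $U$. Put
$$X_U=\frac ba\,SU\omega_{B_2R}U^\dagger S^\dagger,\qquad Z=\frac Ia\otimes\omega_R .$$
We have $\mathbb E\operatorname{tr}X_U=1$. The one-shot decoupling theorem [17], whose proof uses only second moments of $U$, states that
$$\mathbb E\|X_U-Z\|_1\le\sqrt{a\,\dim R\,\operatorname{tr}\omega_{B_2R}^2}.$$
The right side is at most $\sqrt{2g/r}\le2^{-6}$.

By Uhlmann's theorem, node 1 has an operation, depending on $U$, after which the unnormalized state has squared overlap at least $\|\sqrt{X_U}\sqrt Z\|_1^2$ with $\Phi_a$. The Powers–Størmer inequality gives
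$$\|\sqrt{X_U}\sqrt Z\|_1\ge\tfrac12\big(\operatorname{tr}X_U+1-\|X_U-Z\|_1\big).$$
By Jensen's inequality, the overall squared overlap is at least $(1-2^{-7})^2\ge1-2^{-6}$. The extracted state is thus within trace distance $1/8$ of $\Phi_a$.

**The attack.** The nodes run the extraction and, if node 1's projection succeeds, use the result to prepare $\xi$. By (4), on input $\sigma_x$ the outcome $T_y$ has probability at least $\frac12(\frac14-\frac18)=\frac1{16}$. By (3),
$$\mathsf{UE}(\Lambda,x)\ge\tfrac1{16}-\sqrt{2\delta}>\delta,$$
which is a contradiction. ∎

### B. Proof of Lemma 3

Put $D=d^2$ and $p=MG/D$. Let $V:\mathbb C^M\otimes\mathbb C^G\to\mathbb C^d\otimes\mathbb C^d$ be a Haar-random isometry, and define
$$\mathsf{Enc}(\rho)=V(\rho\otimes I/G)V^\dagger,\qquad \mathsf{Dec}(\sigma)=\operatorname{tr}_{\mathbb C^G}V^\dagger\sigma V .$$
This code is exact. For a unit vector $x$, let $V_x=V(x\otimes I)$ and $\Pi_x=VV^\dagger-V_xV_x^\dagger$. An attack with Kraus operators $K_t$ satisfies
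$$\mathsf{UE}(\Lambda,x)=\frac1G\sum_t\|\Pi_xK_tV_x\|_2^2,\tag{5}$$
$$\sum_t\|K_tV_x\|_2^2=G,\qquad\sum_t\|K_t\|_2^2=D.\tag{6}$$
The $K_t$ are the atoms of the attack. We bound the contribution of each atom to (5) by a linear function of the two weights in (6). In this way, we never need a net over channels.

We use concentration on the unitary group [19, Corollary 17]. If $F$ is $b$-Lipschitz on $U(N)$ in Hilbert–Schmidt norm and $U$ is Haar-distributed, then
$$\Pr\big[F(U)>\mathbb EF+Cb\sqrt{t/N}\big]\le e^{-t}.\tag{7}$$

Fix $x$ for now. Call $V_x$ *flat* if every unit vector in its range, viewed as a $d\times d$ matrix, has operator norm at most $10/\sqrt d$. The next lemma is a standard fact about random subspaces, in the spirit of [18].

**Lemma 5.** $V_x$ is flat with probability at least $1-1/d$.

Let $\mathcal Y$ be the set of matrices $KV_x$, where $\|K\|_2\le1$ and $K$ has operator Schmidt rank at most $r$.

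**Lemma 6.** If $V_x$ is flat and $2^{-2L-1}\le\theta\le1$, then $\mathcal Y$ is covered by $\exp(CrL^5/\theta^2)$ balls of radius $\theta$ in operator norm.

The proofs are in Appendices C and D. We now bound a single atom by chaining in operator norm, a method used for chaos processes in [22].

**Lemma 7.** Given a flat $V_x$, with conditional probability at least $1-1/d$, every $K$ of operator Schmidt rank at most $r$ satisfies
$$\|\Pi_xKV_x\|_2^2\le CL^2p\,\|KV_x\|_2^2+CL^7\frac rD\,\|K\|_2^2 .\tag{8}$$

*Proof.* Given $V_x$, the operator $\Pi_x$ is a Haar-random projector of rank $(M-1)G$ in a space of dimension $D-G\ge D/2$. In particular, its conditional mean is at most $pI$.

For a fixed matrix $Y$, the quantity $\|\Pi_xY\|_2$ is a $\|Y\|$-Lipschitz function of the underlying unitary. By (7), except with probability $e^{-t}$,
$$\|\Pi_xY\|_2\le\sqrt p\,\|Y\|_2+C\sqrt{t/D}\,\|Y\|.\tag{9}$$

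Let $J=2L$, and put $\mathcal Y_i=\{Y\in\mathcal Y:\|Y\|_2\le2^{-i}\}$ for $0\le i\le J$. Note that $\mathcal Y_0=\mathcal Y$. By Lemma 6, for $1\le j\le J$ the set $\mathcal Y_i$ has a $2^{-j}$-net $\mathcal N_{ij}\subseteq\mathcal Y_i$ in operator norm with
$$\ln|\mathcal N_{ij}|\le C_1rL^54^j,$$
where $C_1$ is an absolute constant. Set $\mathcal N_{i0}=\{0\}$. These nets depend only on $V_x$.

Apply (9) to every difference between a point of $\mathcal N_{ij}$ and a point of $\mathcal N_{i,j-1}$, with $t=(2C_1+1)rL^54^j$. The total failure probability is at most $J(J+1)e^{-4L^5}\le1/d$.

Suppose that all these inequalities hold, and let $Y\in\mathcal Y$. Take the largest $i\le J$ with $Y\in\mathcal Y_i$, so that $2^{-i}\le2\|Y\|_2+2^{-J}$. Choose $Y_j\in\mathcal N_{ij}$ with $\|Y-Y_j\|\le2^{-j}$. Then
$$\|Y_j-Y_{j-1}\|\le3\cdot2^{-j},\qquad\|Y_j-Y_{j-1}\|_2\le2^{1-i}.$$
Since these matrices have $G$ columns, we also have $\|Y-Y_J\|_2\le\sqrt G\,2^{-J}\le1/d$. Summing (9) over the increments gives
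$$\|\Pi_xY\|_2\le J\sqrt p\,2^{1-i}+CJ\sqrt{rL^5/D}+1/d\le CL\sqrt p\,\|Y\|_2+C\sqrt{rL^7/D}.$$
Squaring proves (8) for $\|K\|_2=1$, and the general case follows by scaling. ∎

Now we prove Lemma 3. Define
$$F_x=\sup_{\Lambda\in\mathsf{SR}(r)}\sqrt{\mathsf{UE}(\Lambda,x)}\le1 .$$
Insert (8) into (5) and use (6). The exceptional events of Lemmas 5 and 7 have total probability at most $2/d\le2r/G$. Hence
$$\mathbb EF_x^2\le CL^7(p+r/G).\tag{10}$$
For $\Lambda\in\mathcal F$, put $F_{x,\Lambda}=\sqrt{\mathsf{UE}(\Lambda,x)}$. Since $\mathbb E[\Pi_x\mid V_x]\le pI$, we have $\mathbb EF_{x,\Lambda}^2\le p$.

It remains to treat all messages at once. If $W$ is a Stinespring isometry of $\Lambda$, then
$$\sqrt{\mathsf{UE}(\Lambda,x)}=\|(\Pi_x\otimes I)WV_x\|_2/\sqrt G .$$
Replacing $(\Pi_x,V_x)$ by another such pair $(\Pi',V')$ changes this quantity by at most $\|\Pi_x-\Pi'\|+\|V_x-V'\|$. Write $V=UV_0$, with $V_0$ fixed and $U$ Haar-distributed. Then $F_x$ and $F_{x,\Lambda}$ are 3-Lipschitz both in $U$ and in $x$.

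Take a $1/d$-net of the unit sphere of $\mathbb C^M$ with at most $(3d)^{2M}$ points. Apply (7) to all these functions at all net points, with
$$t=2M\ln(3d)+\ln(1+|\mathcal F|)+1 .$$
The total failure probability is at most $1/e$. By (10), some $V$ therefore satisfies
$$\sqrt{\mathsf{UE}(\Lambda,x)}\le\sqrt{CL^7(p+r/G)}+C\sqrt{t/D}+3/d$$
for every $x$ and every $\Lambda\in\mathsf{SR}(r)\cup\mathcal F$. Squaring and using $M/D\le p$ proves the lemma. ∎

## VI. Conclusion

We have shown that two nodes suffice for quantum tamper detection, even when both are adversarial.

- **Efficient codes.** Constant rate and exponentially small error are achievable in polynomial time against isolated nodes with a linear amount of entanglement.
- **Capacity.** Against nodes that communicate classically, each entangled pair costs asymptotically one message qubit, until the nodes can teleport an entire share.
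- **Liveness.** Nodes that prefer acceptance to denial of service keep the system live at equilibrium.

Two questions remain open. We do not have efficient codes that achieve the capacity, or that tolerate unlimited classical communication. In addition, for nodes that cannot communicate and $0<\mu<1/2$, our results place the best rate only between $1-\mu$ and $1$.

## Appendix A: Proof of Lemma 1

Write $\Gamma(\rho)=\operatorname{tr}_EW\rho W^\dagger$ with $\|W\|\le1$, and let $\eta_x=(x^\dagger\otimes I)Wx$. The hypothesis says that $\|Wx-x\otimes\eta_x\|\le\sqrt\delta$ for every unit vector $x$.

For orthonormal $x,y$, let $z_\pm=(x\pm y)/\sqrt2$. The vector $(z_-^\dagger\otimes I)Wz_+$ has norm at most $\sqrt\delta$. By linearity, it is within $\sqrt{2\delta}$ of $(\eta_x-\eta_y)/2$. Hence
$$\|\eta_x-\eta_y\|\le(2+2\sqrt2)\sqrt\delta .$$

Fix $x$ and put $\eta=\eta_x$. The operator $W-I\otimes\eta$ has norm at most $\sqrt\delta$ on the span of $x$, and at most $(3+2\sqrt2)\sqrt\delta$ on its orthogonal complement. Its norm is therefore at most $6\sqrt\delta$. With $p=\|\eta\|^2$, it follows that $\|\Gamma-p\,\mathrm{id}\|_\diamond\le12\sqrt\delta$. The difference between the rejection branches is minus the trace of $\Gamma-p\,\mathrm{id}$, which adds at most $12\sqrt\delta$. ∎

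## Appendix B: Proof of Lemma 4

Split $a$ and $b$ into the positive and negative parts of their real and imaginary parts. At the cost of a factor of 16, we may assume that both are nonnegative. Each is then a convex combination of kernels of partial functions, so it suffices to treat partial functions $f$ and $g$.

Partition the product of their domains into three rectangles:

1. $f(u)\ne u$;
2. $f(u)=u$ and $g(v)\ne v$;
3. $f(u)=u$ and $g(v)=v$.

A rectangle with a side of density below $2^{-\ell/4}$ contributes at most $2\cdot2^{-\ell/4}$ to the difference. Conditioned on any other rectangle, $u$ and $v$ are independent with min-entropy at least $3\ell/4$.

On the first two rectangles, extend the relevant restriction of $f$ or $g$ to a map without fixed points, extend the other arbitrarily, and apply (1). On the third, use only the first marginal of (1). Each rectangle thus contributes at most $2\cdot2^{-\beta\ell}$. The total is at most $16\cdot3\cdot2\cdot2^{-\beta\ell}$. ∎

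## Appendix C: Proof of Lemma 5

We must bound $|(u\otimes v)^\dagger V_xw|$ over unit vectors $u,v\in\mathbb C^d$ and $w\in\mathbb C^G$. The supremum is at most twice the maximum over $1/6$-nets of the three spheres. Since $G\le d$, these nets give at most $13^{6d}$ triples.

For each triple, $V_xw$ is a uniform unit vector in $\mathbb C^D$, so
$$\Pr\big[|(u\otimes v)^\dagger V_xw|^2>25/d\big]\le e^{-25(D-1)/d}\le e^{-18d}.$$
The claim follows from $13^{6d}e^{-18d}\le e^{-2d}\le1/d$. ∎

## Appendix D: Proof of Lemma 6

We split $\mathcal Y$ into $L$ convex pieces and cover each by Maurey's empirical method, as in [21].

**Decomposition.** Write $K=\sum_{i\le r}s_iX_i\otimes Z_i$, with $\|X_i\|_2=\|Z_i\|_2=1$, $s_i\ge0$, and $\sum_is_i\le\sqrt r$.

For $\|X\|_2\le1$ and $0\le j<L$, let $X^{(j)}$ be the part of the singular value decomposition with indices in $[2^j,2^{j+1})$, the singular values being in decreasing order. Then $\|X^{(j)}\|\le2^{-j/2}$, and
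$$X\otimes Z=\sum_{j<L}\big(X^{(j)}\otimes Z^{(\le j)}+X^{(<j)}\otimes Z^{(j)}\big).$$

Let $\mathcal T_j$ consist of the matrices $(X\otimes Z)V_x$ for which $X$ and $Z$ have rank at most $2^{j+1}$, Hilbert–Schmidt norm at most one, and $\min(\|X\|,\|Z\|)\le2^{-j/2}$. Since $0\in\mathcal T_j$,
$$\mathcal Y\subseteq2\sqrt r\sum_{j<L}\operatorname{conv}\mathcal T_j .\tag{11}$$
It suffices to cover each $\operatorname{conv}\mathcal T_j$ at radius $\theta'=\theta/(2\sqrt rL)$.

**Radius of $\mathcal T_j$.** If a vector $\psi$ is viewed as a matrix, then $(X\otimes Z)\psi$ corresponds to $X\psi Z^{\mathsf T}$, and
$$\|X\psi Z^{\mathsf T}\|_2\le\|\psi\|\min\big(\|X\|\|Z\|_2,\ \|X\|_2\|Z\|\big).$$
By flatness, every element of $\mathcal T_j$ has operator norm at most $b_j=10/\sqrt{d\,2^j}$. If $b_j\le\theta'$, one ball covers $\operatorname{conv}\mathcal T_j$. Assume from now on that $b_j>\theta'$.

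**A net for $\mathcal T_j$.** Each of $X$ and $Z$ is the product of a $d\times2^{j+1}$ contraction and a $2^{j+1}\times d$ matrix of Hilbert–Schmidt norm at most one. Take $\theta'/8$-nets of these four unit balls, each in its own norm. They yield a $\theta'/2$-net of $\mathcal T_j$. By the volume bound, the logarithm of its size is at most
$$8d\,2^{j+1}\ln(1+16/\theta')\le Cd\,2^jL,$$
where we used $r\le d$ and $\theta\ge2^{-2L-1}$.

**Sampling.** Write $Y\in\operatorname{conv}\mathcal T_j$ as the mean of a random element of $\mathcal T_j$, and take independent copies $Y_1,\dots,Y_k$ of that element.

For fixed $D\times G$ matrices $B_i$ of norm at most $b_j$ and independent signs $\epsilon_i$, the matrix Rademacher inequality [20, Theorem 4.1.1] gives
$$\mathbb E\Big\|\sum_{i\le k}\epsilon_iB_i\Big\|\le b_j\sqrt{2k\ln(D+G)}.$$
Symmetrization therefore yields
$$\mathbb E\Big\|\frac1k\sum_{i\le k}Y_i-Y\Big\|\le b_j\sqrt{\frac{8\ln(D+G)}k}.$$
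Since $b_j>\theta'$, some integer $k\le CLb_j^2/\theta'^2$ makes the right side at most $\theta'/2$.

Every $Y\in\operatorname{conv}\mathcal T_j$ is thus within $\theta'$ of an average of $k$ net points. The logarithm of the number of such averages is at most
$$k\cdot Cd\,2^jL\le CL^2/\theta'^2\le CrL^4/\theta^2 .$$
Adding these bounds over the $L$ terms of (11) proves the lemma. ∎
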